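\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,framed}
\usepackage[breaklinks=true]{hyperref}
\spnewtheorem{nclaim}{Claim}{\bfseries}{\itshape}
\newcommand{\GS}{\mathtt{GS}}
\newcommand{\LZ}{\mathsf{LZ77}}
\newcommand{\Splice}{\mathsf{Splice}}
\newcommand{\prv}{\mathrm{prev}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The Sensitivity of LZ77 over Every Alphabet\\ and the Cost of Private Padding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Sensitivity of LZ77 over Every Alphabet}
\institute{}
\maketitle

\begin{abstract}
Encryption leaves the length of a compressed file visible. Blocki, Lee, and Yepes-Garcia (TCC 2025) made this length differentially private by adding random padding in proportion to the global sensitivity of the compressor. For LZ77 with input length $n$ and window size $W$, they bounded the sensitivity by $O(W^{2/3}\log n)$ bits and, for $W=n$, proved a lower bound of $\Omega(n^{2/3}\log^{1/3}n)$ bits. The known lower bounds that close this gap use alphabets that grow polynomially with $n$. We close it for every alphabet and every window size, and we find the leading constant. Over any fixed alphabet with at least two symbols, the largest change in the number of LZ77 blocks caused by one substitution is $\frac12(3W)^{2/3}-\Theta(W^{1/3}\log W)$. The global sensitivity is therefore $(\sqrt[3]{9}+o(1))W^{2/3}\log n$ bits, even for binary files. The same construction gives asymptotically exact bounds for scattered and for consecutive substitutions. We use these to determine, up to a constant factor, how much padding LZ77 needs. For $W=n$, constant $\epsilon$, and $\log(1/\delta)=o(n/\log^3n)$, the answer is $\Theta(n^{2/3}\log n\cdot\log^{1/3}(1/\delta))$ bits. This is a factor of order $\log^{2/3}(1/\delta)$ less than calibrating to the global sensitivity requires.
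\end{abstract}

\section{Introduction}

Files are often compressed before they are encrypted. An eavesdropper then learns how well the file compressed, and this depends on what the file says. The CRIME \cite{CRIME} and BREACH \cite{BREACH} attacks recover secrets from exactly this information.

Blocki, Lee, and Yepes-Garcia \cite{BLY25} proposed a defense based on differential privacy (DP) \cite{DMNS06}. They pad the compressed file so that changing one input symbol has little effect on the distribution of the padded length. The padding scales with the \emph{global sensitivity} of the compressor, which is the largest change in compressed length that one substitution can cause. Their main theorem concerns LZ77 \cite{ZL77}. For inputs of length $n$ and a sliding window of size $W$, the global sensitivity is $O(W^{2/3}\log n)$. For $W=n$ and a five-letter alphabet, it is $\Omega(n^{2/3}\log^{1/3}n)$.

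LZ77 spends $\Theta(\log n)$ bits on each block. So for $W=n$ the largest change in the number of blocks lies between $(n/\log n)^{2/3}$ and $n^{2/3}$, up to constants. The larger value is known to be correct if the alphabet may grow polynomially with $n$ \cite{CL06,FSNI25}. Real files, however, consist of bits or bytes. Writing each letter of a large alphabet in binary stretches the input by a factor of $\Theta(\log n)$, which leads back to the smaller value. This leaves two questions.

\begin{quote}
\emph{Does a small alphabet make LZ77 less sensitive? And how much padding does LZ77 actually need for its output length to be private?}
\end{quote}

\paragraph*{Notations.}
An \emph{interval} $[s,f]$ is the set of integers from $s$ to $f$, and $[n]=[1,n]$. For a string $w$ and an interval $I$, we write $w[I]$ for the corresponding substring and $I-d$ for the translate of $I$ by $-d$. Concatenation is denoted by $\circ$. The alphabet $\Sigma$ has size $\sigma\ge2$ and contains $0$ and $1$. Logarithms are to base $2$ unless another base is shown. Constants in asymptotic notation are absolute, except that they may depend on $\sigma$ when we call the alphabet fixed.

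\subsection{Our Contributions}

We answer both questions. All results hold for LZ77 with and without self-referencing, and all lower bounds use binary strings.

\subsubsection{Global Sensitivity of LZ77 over Every Alphabet.}
The size of the alphabet has no effect on the leading term of the number of blocks gained, not even on its constant.

\begin{theorem}[informal]
Fix any alphabet with at least two symbols. As $W\to\infty$, uniformly in $n\ge W$, the largest change in the number of LZ77 blocks under one substitution is
\[ \tfrac12(3W)^{2/3}-\Theta(W^{1/3}\log W). \]
Hence $\GS_\LZ=(\sqrt[3]{9}+o(1))\,W^{2/3}\log n$. (See Theorem~\ref{thm:main}.)
\end{theorem}

For $W=n$ this raises the lower bound of \cite{BLY25} by a factor of order $\log^{2/3}n$. It also shows that the leading constant of their upper bound is the right one. For $W<n$ it supplies a matching lower bound, and it lowers the leading constant of their upper bound from $\sqrt[3]{81}/2$ to $\sqrt[3]{9}/2$.

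The lower bound starts as the earlier ones do. A header contains the edited position, and the rest of the file lists substrings of the header that cover this position, shortest first. We call these substrings \emph{probes}. Before the edit each probe can be copied from the header, and afterwards it cannot. The difficulty is to make each failed copy cost a full extra block. Otherwise the parser can absorb the delay in the next block. Earlier constructions prevent this with a large alphabet, or with logarithmically long codewords throughout the probes.

We leave the probes in plain binary and follow each one by a \emph{connector} of $O(\log W)$ bits. Before the edit, a probe and its connector take two blocks. After the edit, they take three. A typical probe has length $\Theta(W^{1/3})$, so the connectors take up a vanishing fraction of the file, and we can use almost every probe that the upper bound allows. All probes and connectors are cut from one de Bruijn string, which rules out accidental matches. See Section~\ref{sec:lower}.

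\subsubsection{Scattered and Consecutive Edits.}
We prove both bounds for substitutions confined to $k$ intervals of length $g$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Over every alphabet, the largest change in the number of blocks is
\begin{itemize}
\item $(\sqrt[3]{9}/2+o(1))\,k^{1/3}n^{2/3}$ for $k=o(n/\log^3n)$ scattered substitutions, when $W=n$;
\item $(1+o(1))\sqrt{2gW}$ for $g$ consecutive substitutions, when $g=\omega(W^{1/3})$ and $g=o(W/\log^2W)$.
\end{itemize}
For a fixed alphabet, Corollary~\ref{cor:many} also gives the order of growth in these two settings for all $k\le n$ and all $g\le W$, with no logarithmic gap.

\subsubsection{Optimal Padding for LZ77.}
Let $\kappa=\frac1\epsilon\ln\bigl(1+\frac{e^\epsilon-1}{2\delta}\bigr)$, and take $W=n$ and a fixed alphabet. The mechanism of \cite{BLY25} adds $\Omega(\kappa\,n^{2/3}\log n)$ bits in expectation. We show that $O(\kappa^{1/3}n^{2/3}\log n)$ bits suffice for $(\epsilon,\delta)$-DP, and that no padding scheme does better in the worst case when $\kappa=o(n/\log^3n)$. Our mechanism runs LZ77 a second time with a cap on the match length and uses that run to choose the padded length. Section~\ref{sec:padding} treats general $W$.

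\subsection{Related Work}

Castelli and Lastras-Monta\~no \cite{CL06} studied how much an LZ77-like parsing can expand when one symbol, or a run of consecutive symbols, is changed. For one symbol they found the order $n^{2/3}$, with a lower bound that needs an alphabet of size about $n^{1/3}$. Akagi, Funakoshi, and Inenaga \cite{AFI23} showed that one edit at most doubles the number of LZ77 blocks. Fujie, Shibata, Nakashima, and Inenaga \cite{FSNI25} proved additive bounds of $\Theta(n^{2/3})$ for several Lempel--Ziv variants, LZ77 among them. Their lower bound puts a fresh letter between consecutive probes and so uses $\Theta(n^{2/3})$ letters. We claim no novelty for the order of growth over large alphabets. For a fixed alphabet, the best earlier lower bound we know of is that of \cite{BLY25}.

Two ideas in our proofs come from this line of work. Listing the substrings around the edit by increasing length is the basis of the lower bounds in \cite{BLY25,FSNI25}. Counting the distinct sources that cover the edit is the basis of their upper bounds. What we add is the connector, the de Bruijn splicing, and a sharper accounting for the window and the alphabet.

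Bathie, Huber, Lagarde, and Zemmari \cite{BHLZ26} studied $k$ scattered substitutions. They showed that at most $4k^{1/3}n^{2/3}+k$ blocks are split. For each $k$ they also gave pairs whose block counts differ by $(1-o(1))k^{1/3}n^{2/3}$, in a statement that does not restrict the alphabet. We obtain the exact constant $\sqrt[3]{9}/2\approx1.04$, with two letters. Inenaga \cite{Ine26} proved the tight bound $3z+3k-6$ on the number of blocks after $k\ge2$ edits to a string with $z$ blocks. That bound is in terms of $z$ and is complementary to ours. Blocki and Lee \cite{BL26} treated $g$ consecutive substitutions. They proved an upper bound of $O((W^{2/3}+g+\sqrt{gW})\log n)$ bits, together with lower bounds that match it up to logarithmic factors.

Our padding scheme uses the truncated Laplace noise of Geng, Ding, Guo, and Kumar \cite{GDGK20}. Replacing a statistic by a less sensitive proxy before adding noise is a standard technique in DP \cite{BBDS13,KNRS13}, and a cap on the match length is already part of Deflate \cite{rfc1951}. Our contribution there is to show that this proxy is optimal for LZ77.

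\section{Preliminaries}

Throughout, $1\le W\le n$. It is convenient to describe LZ77 through the intervals that it can copy.

\begin{definition}[Old and New Intervals]
Let $w\in\Sigma^n$. A nonempty interval $I=[s,f]\subseteq[n]$ is \emph{old in $w$} if $w[I-d]=w[I]$ for some integer $d$ with
\[ |I|\le d\le\min\{W,s-1\}. \]
We call $d$ an \emph{offset} and $I-d$ a \emph{source} of $I$. The empty interval is also old, and every other interval is \emph{new in $w$}. A nonempty interval is \emph{admissible} if deleting its last position leaves an old interval.
\end{definition}

Every subinterval of an old interval is old, with the same offset. For LZ77 with self-referencing, replace $|I|\le d$ by $1\le d$. Each proof below is valid under either reading.

\paragraph*{LZ77 Compression Scheme.}
LZ77 partitions $[n]$ from left to right into \emph{blocks}. The block starting at $s$ ends at the least $f$ for which $[s,f]$ is new, or at $n$ if there is no such $f$. Thus every block is admissible, and every block except possibly the last is new. Let $z(w)$ be the number of blocks. As in \cite{BLY25}, a block is stored as a position, a length, and a final symbol, so that
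\[ |\LZ(w)|=b\cdot z(w),\qquad b=2\lceil\log n\rceil+\lceil\log\sigma\rceil . \]

\begin{definition}[Sensitivity]
Strings $w,w'\in\Sigma^n$ are \emph{$(k,g)$-neighbors} if they agree outside a union of $k$ intervals of length $g$. Let $\Delta_{k,g}(n,W)$ be the maximum of $z(w')-z(w)$ over all such pairs. The \emph{global sensitivity} of LZ77 is $\GS_\LZ=b\cdot\Delta_{1,1}(n,W)$.
\end{definition}

\paragraph*{Parameters.}
Let $1\le k\le n$ and $g\ge1$. Exactly $\ell+g-1$ intervals of length $\ell$ meet a given interval of length $g$. The number of those with $\ell\le L$, and their total length, are
\[ S(L)=\sum_{\ell=1}^{L}(\ell+g-1),\qquad T(L)=\sum_{\ell=1}^{L}\ell(\ell+g-1). \]
Our bounds are stated in terms of
\[ M=\min\{W,\lfloor n/k\rfloor\},\quad \Lambda=\max\{L\ge0: T(L)\le M\},\quad \lambda=\lceil\log(4kM)\rceil . \]
Informally, $M$ is the amount of text that each edited interval can affect, and $S(\Lambda)$ is the number of probes that fit in it. Note that $\lambda\ge2$ and
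\begin{equation}\label{eq:S}
\tfrac12\Lambda(\Lambda+g)\le S(\Lambda)\le\Lambda(\Lambda+g).
\end{equation}
For $g=1$ we have $\Lambda=(3M)^{1/3}+O(1)$ and $S(\Lambda)=\frac12(3M)^{2/3}+O(M^{1/3})$.

The next lemma is a form of the optimality of greedy parsing \cite{LZ76}. It lets us bound $z(w)$ from both sides without tracing the algorithm.

\begin{lemma}\label{lem:greedy}
(a) If there are $r$ pairwise disjoint intervals that are new in $w$, then $z(w)\ge r$. (b) At most one block of $w$ starts in any interval that is admissible in $w$.
\end{lemma}
\begin{proof}
(a) An interval that contains the last position of no block lies in the old part of a single block, and so is old. Hence each new interval contains the last position of some block. (b) If a block starts at a position $s$ of an admissible interval $I$, then $[s,\max I-1]$ is old. The block therefore extends at least to $\max I$. \qed
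\end{proof}

\section{Upper Bound for the Sensitivity of LZ77}

In this section $w$ and $w'$ agree outside $J=J_1\cup\dots\cup J_k$, where each $J_r$ is an interval of length $g$. We charge every extra block of $w'$ either to a position of $J$ or to a source that meets $J$.

\subsection{Charging Blocks to Sources}

Call a block of $w'$ \emph{inner} if it contains the last position of no block of $w$. At most $z(w)$ blocks of $w'$ are not inner, so
\begin{equation}\label{eq:inner}
z(w')-z(w)\le\text{the number of inner blocks.}
\end{equation}
An inner block does not contain $n$, so it is new in $w'$. It lies in the old part of one block of $w$, so it is old in $w$, and we give it the offset of that block. The following lemma limits such intervals. It will be used again in the lower bound.

\begin{lemma}\label{lem:echo}
Let $\mathcal I$ be a family of pairwise disjoint intervals, each old in $w$ and new in $w'$, and fix a source in $w$ for each. Call a member of $\mathcal I$ an \emph{echo} if it is disjoint from $J$. Then at most $kg$ members are not echoes. The sources of the echoes meet $J$ and are pairwise distinct. In particular, at most $k(\ell+g-1)$ echoes have length $\ell$.
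\end{lemma}
\begin{proof}
The first assertion holds because $|J|\le kg$. Let $I$ be an echo with source $K$, so that $w'[I]=w[I]=w[K]$. If $K$ were disjoint from $J$, then $w'[K]=w'[I]$, and $I$ would be old in $w'$.

Suppose that two echoes $I_1=K+d_1$ and $I_2=K+d_2$ have the same source, with $d_1<d_2$. Then $w'[I_1]=w[K]=w'[I_2]$. The echoes are disjoint, so $|I_2|\le d_2-d_1<d_2\le W$. Hence $I_2$ is old in $w'$, a contradiction. \qed
\end{proof}

\subsection{Counting Echoes inside the Window}

We apply Lemma~\ref{lem:echo} to the inner blocks. Assign each echo to some $J_r=[j,j+g-1]$ that its source meets. The echo contains $x+d$ for some $x\in J_r$ and $1\le d\le W$, and it avoids $J_r$. It therefore starts in the interval
\[ N_r=[j+g,\;j+g-1+W] \]
of length $W$. Consequently, \emph{all but at most one of the echoes assigned to $J_r$ lie inside $N_r$}.

\begin{theorem}\label{thm:upper}
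Over every alphabet, $\Delta_{k,g}(n,W)\le k\,\bigl(S(\Lambda)+\Lambda+2g+1\bigr)$.
\end{theorem}
\begin{proof}
Discard the inner blocks that meet $J$ and the echoes that do not lie inside their $N_r$. This removes at most $kg+k$ blocks. The remaining echoes have total length at most $\min\{kW,n\}<k(M+1)\le kT(\Lambda+1)$. By Lemma~\ref{lem:echo}, any $kS(\Lambda+1)$ echoes have total length at least $kT(\Lambda+1)$. So fewer than $kS(\Lambda+1)=k(S(\Lambda)+\Lambda+g)$ echoes remain, and the theorem follows from \eqref{eq:inner}. \qed
\end{proof}

\subsection{Accounting for the Alphabet}

Over a small alphabet the echoes cannot fill the whole window, because the blocks between them also need room. We use the following standard count, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:distinct}
Suppose that $h\ge1$ pairwise disjoint intervals are new in a string and lie inside an interval of length at most $W$. Then their total length is at least $h\log_\sigma h-4h$.
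\end{lemma}

\begin{theorem}\label{thm:upperone}
Over every alphabet,
\[ \Delta_{1,1}(n,W)\le\tfrac12(3W)^{2/3}-\tfrac13(3W)^{1/3}\log_\sigma W+O(W^{1/3}). \]
\end{theorem}
\begin{proof}
Let $J=\{j\}$, and let $h+1$ be the number of echoes inside $N_1$. Then $z(w')-z(w)\le h+3$. Put $X=(3W)^{1/3}$ and $a=\log_\sigma W$, and note that $a^2=O(X)$. We may assume that $W$ is large and that $h\ge X^2/2-aX$, since otherwise there is nothing to prove. As in the proof of Theorem~\ref{thm:upper}, $h=O(X^2)$.

At most $\ell$ echoes have length $\ell$. So the $i$-th shortest echo has a length $\ell$ with $\ell(\ell+1)/2\ge i$, which gives $\ell\ge\sqrt{2i}-\frac12$. Summing over $i\le h$, the echoes in $N_1$ have total length at least $\frac13(2h)^{3/2}-h$.

Two echoes cannot lie in the same block of $w$: they would share an offset $d$, and both would contain $j+d$. So some block of $w$ ends between any two consecutive echoes. The block of $w'$ containing that position lies between the two echoes and is not inner. This gives $h$ further blocks of $w'$ inside $N_1$, all new in $w'$. By Lemma~\ref{lem:distinct},
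\[ W\ge\tfrac13(2h)^{3/2}+h\log_\sigma h-5h . \]
Our bounds on $h$ give $\log_\sigma h\ge\frac23a-O(1)$, and hence $h\log_\sigma h-5h\ge\frac13aX^2-O(X^2)$. Therefore $(2h)^{3/2}\le X^3\bigl(1-a/X+O(1/X)\bigr)$. Using $(1+u)^{2/3}\le1+\frac23u$, we conclude that $h\le\frac12X^2-\frac13aX+O(X)$. \qed
\end{proof}

\section{Lower Bound for the Sensitivity of LZ77}\label{sec:lower}

We now construct binary $(k,g)$-neighbors whose block counts differ by nearly $kS(\Lambda)$. A reader interested only in one substitution may set $k=g=1$. Until Theorem~\ref{thm:lower} we assume $\Lambda\ge17\lambda$, and we put
\[ L=\Lambda-15\lambda,\qquad g'=1+(\lambda+1)\Bigl\lfloor\frac{g-1}{\lambda+1}\Bigr\rfloor,\qquad m=\sum_{\ell=2\lambda}^{L}(\ell+g'-1). \]
Thus $L\ge2\lambda$ and $g-\lambda\le g'\le g$.

\subsection{String Construction}

There is a cyclic binary string of length $2^\lambda$ in which each binary string of length $\lambda$ occurs exactly once \cite{dB46}. Write it out starting from $0^\lambda$, append its first $\lambda-1$ bits, and delete the very first bit. The resulting string $R$ has length at least $2^\lambda>kM$, and:
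\begin{description}
\item[(R1)] no string of length $\lambda$ occurs twice in $R$;
\item[(R2)] $0^\lambda$ does not occur in $R$.
\end{description}
By (R1), any $\lambda+1$ consecutive positions of $R$ contain both a $0$ and a $1$. For an interval $A=[s,f]$, let $\prv(A)=R[s-1]$ and $\nxt(A)=R[f+1]$.

Let $q=2L+g'+(m+1)(6\lambda+2)$, and define the \emph{regions} $Q_r=[(r-1)q+1,rq]$. From left to right, a region consists of a margin of $L$ positions, a \emph{core} of $g'$ positions, another margin of $L$ positions, and $m+1$ \emph{slots} of $6\lambda+2$ positions each. The slots are numbered $0,\dots,m$.

\begin{framed}
\noindent\textbf{The Construction $\Splice(n,W,k,g)$.} For each $r\in[k]$, carry out Steps 1--4. The index $r$ is suppressed on the objects in Steps 2 and 3.
\begin{enumerate}
\item \emph{Headers.} Let $E_r$ consist of every $(\lambda+1)$-th position of the core of $Q_r$, starting with its first position and ending with its last. Let $H_r=R[Q_r]$. Obtain $H_r'$ from $H_r$ by flipping the bits that come from $E_r$.
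\item \emph{Probes.} Let $P_1,\dots,P_m$ be the intervals that meet the core and have length in $[2\lambda,L]$, in order of nondecreasing length. Also put $P_0=Q_r$ and $P_{m+1}=Q_{r+1}$.
\item \emph{Connectors.} For $0\le i\le m$, choose $x_i$ among the first $\lambda+1$ positions of slot $i$, and $y_i$ among its last $\lambda+1$ positions, so that
\[ R[x_i]=\nxt(P_i),\qquad R[y_i]=\prv(P_{i+1}). \]
Let $G_i=[x_i+1,y_i-1]$, $\alpha_i=1-R[x_i]$, and $\beta_i=1-R[y_i]$. The $i$-th connector is $C_i=\alpha_i\circ R[G_i]\circ\beta_i$.
\item \emph{Tails.} Let $Y_r=C_0\circ R[P_1]\circ C_1\circ\cdots\circ R[P_m]\circ C_m$.
\end{enumerate}
Output the following two strings, filled with zeros to length $n$:
\begin{align*}
w&=H_1\circ Y_1\circ\cdots\circ H_k\circ Y_k\circ0\cdots0,\\
w'&=H_1'\circ Y_1\circ\cdots\circ H_k'\circ Y_k\circ0\cdots0.
\end{align*}
\end{framed}

The strings differ only in the copies of the $k$ cores, so they are $(k,g)$-neighbors. We have $4\lambda\le|G_i|\le6\lambda$. Each probe $P_i$, $i\in[m]$, lies in the core and margins of its region. It also contains a position of $E_r$, because it either contains an end of the core or contains $\lambda+1$ consecutive positions of the core.

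The following length estimate is proved in Appendix~\ref{app}. It shows that the construction fits in $n$ symbols and reads only positions that exist in $R$.

\begin{nclaim}\label{claim:length}
For every $r\in[k]$ we have $|H_r\circ Y_r|\le M$. In particular, $q\le M$.
\end{nclaim}

\subsection{Analyzing the Sensitivity of $\Splice$}

Let $v$ be $w'$ without the filling zeros. It has the form
\[ v=R[A_1]\circ e_1\circ R[A_2]\circ e_2\circ\cdots\circ R[A_t]\circ e_t . \]
The \emph{pieces} $A_1,\dots,A_t$ are the maximal subintervals of the sets $Q_r\setminus E_r$ (the \emph{header pieces}), the probes, and the intervals $G_i$. The \emph{glue bits} $e_1,\dots,e_t$ are the flipped header bits and the bits $\alpha_i,\beta_i$. Every piece has length at least $\lambda$. By Steps 1 and 3, the glue bit after a piece $A$ differs from $\nxt(A)$, and the glue bit before it differs from $\prv(A)$. These properties determine where a long substring of $R$ can occur.

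\begin{lemma}\label{lem:rigid}
Let $A$ be an interval of positions of $R$ with $|A|\ge2\lambda$. Every occurrence of $R[A]$ in $v$ lies within the copy of some piece $B\supseteq A$, at the place that corresponds to $A$.
\end{lemma}
\begin{proof}
The occurrence contains $\lambda$ consecutive bits from the copy of one piece $B$. Indeed, if it contains two glue bits, then it contains a whole piece. Otherwise at least $2\lambda-1$ of its bits are shared between at most two pieces.

These $\lambda$ bits are spelled by a subinterval of $A$ and also by a subinterval of $B$. By (R1), the two subintervals are equal, so the occurrence is aligned with the copy of $B$ as $A$ is with $B$. If $A\not\subseteq B$, then $A$ contains $\min B-1$ or $\max B+1$. In that case $v$ has the bit $\prv(B)$ just before the copy of $B$, or the bit $\nxt(B)$ just after it. The choice of glue bits excludes both. \qed
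\end{proof}

Let $U_i$ and $V_i$ be the first and the last $2\lambda$ positions of $G_i$. They are disjoint. The next two claims read the same stretch $R[P_i]\circ C_i$ of a tail in two ways:
\begin{align*}
\text{in }w:&\quad \underbrace{R[P_i]\circ\alpha_i}_{\text{admissible}}\circ\underbrace{R[G_i]\circ\beta_i}_{\text{admissible}},\\
\text{in }w':&\quad \underbrace{R[P_i]}_{\text{new}}\circ\underbrace{\alpha_i\circ R[U_i]}_{\text{new}}\circ\cdots\circ\underbrace{R[V_i]\circ\beta_i}_{\text{new}}.
\end{align*}

\begin{nclaim}\label{claim:two}
At most $2m+3$ blocks of $w$ meet any one tail.
\end{nclaim}
\begin{proof}
Cut $Y_r$ after every $\alpha_i$ and every $\beta_i$. This gives $2m+2$ parts. With its last bit deleted, each part is empty or equals some $R[P_i]$ or $R[G_i]$. These strings occur in $H_r$, which precedes the tail and is within the window by Claim~\ref{claim:length}. So each part is admissible in $w$. By Lemma~\ref{lem:greedy}(b), at most $2m+2$ blocks start in the tail, and at most one more enters it from the left. \qed
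\end{proof}

\begin{nclaim}\label{claim:three}
Each tail contains $3m$ pairwise disjoint intervals that are new in $w'$.
\end{nclaim}
\begin{proof}
Fix $r\in[k]$ and $i\in[m]$. We show that none of the three strings marked ``new'' above has an occurrence in $w'$ that starts earlier. Such an occurrence would lie in $v$, so Lemma~\ref{lem:rigid} applies.

An earlier occurrence of $R[P_i]$ requires an earlier piece that contains $P_i$. Pieces from other regions are disjoint from $P_i$, and so are the pieces in slots. A header piece of $Q_r$ contains no position of $E_r$, whereas $P_i$ contains one. An earlier probe of $Q_r$ is different from $P_i$ and is no longer than $P_i$. Hence there is no such piece.

Only two pieces contain $U_i$, namely $G_i$ and the last header piece of $Q_r$. So the only earlier occurrence of $R[U_i]$ is the one in the header, where it is preceded by $R[x_i]\ne\alpha_i$. In the same way, the only earlier occurrence of $R[V_i]$ is followed by $R[y_i]\ne\beta_i$. \qed
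\end{proof}

Each tail thus gains about $m$ blocks. It remains to check that this gain is not lost elsewhere. Let $\B$ be the set of blocks of $w$, other than the last block, that meet no tail. All members of $\B$ are new in $w$.

\begin{nclaim}\label{claim:rest}
At most $k(g+S(2\lambda))$ members of $\B$ are old in $w'$.
\end{nclaim}
\begin{proof}
Apply Lemma~\ref{lem:echo} to these members, with the roles of $w$ and $w'$ exchanged and with $J$ the union of the copies of the cores. Since $g'\le g$, it suffices to show that every echo $I$ has length less than $2\lambda$. Note that $I$ lies in a header or in the filling zeros.

Suppose that $I$ lies in a header. It avoids the core, so it is the copy of a subinterval $A$ of a header piece. All earlier pieces are disjoint from $A$. If $|A|\ge2\lambda$, then Lemma~\ref{lem:rigid} shows that $I$ is new in $w'$, a contradiction.

Suppose that $I$ lies in the filling zeros. Its source in $w'$ consists of zeros and meets a core. By (R2), the source contains at most $\lambda-1$ bits of any piece, and hence no whole piece. So it lies in $v$ and contains at most one glue bit. Its length is at most $2\lambda-1$. \qed
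\end{proof}

\begin{theorem}\label{thm:lower}
For all $1\le W\le n$, $1\le k\le n$, and $g\ge1$, there are binary $(k,g)$-neighbors $w,w'$ of length $n$ with
\[ z(w')-z(w)\ge k\,\bigl(S(\Lambda)-20\lambda(\Lambda+g)\bigr). \]
\end{theorem}
\begin{proof}
If $\Lambda<17\lambda$, then the right side is negative by \eqref{eq:S}, and we take $w=w'$. Otherwise let $(w,w')=\Splice(n,W,k,g)$. By Claim~\ref{claim:two},
\[ z(w)\le|\B|+k(2m+3)+1. \]
The members of $\B$ are disjoint from the tails. So Claims~\ref{claim:three} and~\ref{claim:rest} and Lemma~\ref{lem:greedy}(a) give
\[ z(w')\ge|\B|-k(g+S(2\lambda))+3km. \]
Since $g'\ge g-\lambda$, we have $m\ge S(L)-S(2\lambda)-\lambda L$. Therefore
\[ z(w')-z(w)\ge k\,\bigl(S(L)-2S(2\lambda)-(\lambda L+g+4)\bigr). \]
Every term in the sum $S(\Lambda)$ is at most $u=\Lambda+g$. Hence $S(L)\ge S(\Lambda)-15\lambda u$ and $2S(2\lambda)\le4\lambda u$. Finally, $\lambda L+g+4\le\lambda u$. \qed
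\end{proof}

\subsection{Matching the Two Bounds}

For $k=g=1$ we have $M=W$ and $\lambda=O(\log W)$. Theorems~\ref{thm:upperone} and~\ref{thm:lower} now give the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for all $2\le W\le n$ and all $\sigma\ge2$,
\[ \tfrac13(3W)^{1/3}\log_\sigma W-cW^{1/3}\;\le\;\tfrac12(3W)^{2/3}-\Delta_{1,1}(n,W)\;\le\;cW^{1/3}\log W . \]
In particular, as $W\to\infty$, uniformly in $n\ge W$ and $\sigma\ge2$,
\[ \GS_\LZ=\Bigl(\frac{\sqrt[3]{9}}{2}+o(1)\Bigr)W^{2/3}\bigl(2\lceil\log n\rceil+\lceil\log\sigma\rceil\bigr). \]
\end{theorem}

For a fixed alphabet this determines the order of the second term. We do not determine its constant.

For general $k$ and $g$ with $\Lambda\ge1$, Theorems~\ref{thm:upper} and~\ref{thm:lower} and \eqref{eq:S} show that
\begin{equation}\label{eq:both}
1-\frac{40\lambda}{\Lambda}\;\le\;\frac{\Delta_{k,g}(n,W)}{k\,S(\Lambda)}\;\le\;1+\frac{6}{\Lambda}.
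\end{equation}
So $\Delta_{k,g}(n,W)$ is asymptotic to $kS(\Lambda)$ whenever $\Lambda/\lambda\to\infty$. Appendix~\ref{app} derives the following special cases.

\begin{corollary}\label{cor:many}
Let $W\to\infty$ and $n\ge W$. Over every alphabet:
\begin{enumerate}
\item if $k=o(n/\log^3n)$, then $\Delta_{k,1}(n,n)=(\sqrt[3]{9}/2+o(1))\,k^{1/3}n^{2/3}$;
\item if $g=o(W^{1/3})$, then $\Delta_{1,g}(n,W)=(\sqrt[3]{9}/2+o(1))\,W^{2/3}$;
\item if $g=\omega(W^{1/3})$ and $g=o(W/\log^2W)$, then $\Delta_{1,g}(n,W)=(1+o(1))\sqrt{2gW}$.
\end{enumerate}
Over a fixed alphabet, for all $k\le n$ and all $g\le W$,
\begin{align*}
\Delta_{k,1}(n,n)&=\Theta\bigl(\min\{k^{1/3}n^{2/3},\;n/\log n\}\bigr),\\
\Delta_{1,g}(n,W)&=\Theta\bigl(\min\{W^{2/3}+\sqrt{gW},\;W/\log W\}\bigr).
\end{align*}
\end{corollary}

\section{How Much Padding Is Necessary?}\label{sec:padding}

A \emph{padding scheme} is a randomized algorithm $\mathcal A$ that, on input $w\in\Sigma^n$, outputs $\LZ(w)$ followed by removable padding. Following \cite{BLY25}, we call it \emph{$(\epsilon,\delta)$-DP} if
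\[ \Pr[\,|\mathcal A(w)|\in\mathcal L\,]\le e^\epsilon\Pr[\,|\mathcal A(w')|\in\mathcal L\,]+\delta \]
for all $(1,1)$-neighbors $w,w'$ and all $\mathcal L\subseteq\mathbb N$. Fix $\epsilon>0$ and $0<\delta\le1/2$, and let
\[ \kappa=\frac1\epsilon\ln\Bigl(1+\frac{e^\epsilon-1}{2\delta}\Bigr),\qquad k=\lfloor\kappa\rfloor,\qquad M=\min\{W,\lfloor n/k\rfloor\}. \]
We have $1\le\kappa\le1+\frac1\epsilon\ln\frac1{2\delta}$, and we assume $k\le n$.

The scheme of \cite{BLY25} adds at least $(1+\frac1\epsilon\ln\frac1{2\delta})\,\GS_\LZ\ge\kappa\cdot\GS_\LZ$ bits in expectation. This is the price of $\kappa$ edits that each do the greatest possible damage. When the window is large, Corollary~\ref{cor:many} shows that $\kappa$ edits do much less damage than that. To take advantage of this we need a proxy for $z$ with lower sensitivity.

Call an interval \emph{$L$-old} if it is old and has length at most $L$. Let $z_L(w)$ be the number of blocks when LZ77 is run with ``$L$-old'' in place of ``old''.

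\begin{lemma}\label{lem:cap}
For every integer $L\ge1$ we have $z(w)\le z_L(w)\le z(w)+n/L$. Moreover, $|z_L(w)-z_L(w')|\le1+L(L+1)/2$ for all $(1,1)$-neighbors $w,w'$.
\end{lemma}
\begin{proof}
Subintervals of $L$-old intervals are $L$-old. The proofs of Lemmas~\ref{lem:greedy} and~\ref{lem:echo} and of \eqref{eq:inner} apply unchanged to the capped parsing.

The capped blocks are admissible in the ordinary sense, so $z(w)\le z_L(w)$ by Lemma~\ref{lem:greedy}(b). Next, cut each ordinary block into parts of length $L$ and at most one shorter part. There are at most $z(w)+n/L$ parts, and each is admissible in the capped sense. This gives the second inequality.

Finally, an inner block of the capped parsing of $w'$ is $L$-old in $w$, so it has length at most $L$. By Lemma~\ref{lem:echo} there are at most $1+\sum_{\ell=1}^{L}\ell$ of them. The same holds with $w$ and $w'$ exchanged. \qed
\end{proof}

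\begin{theorem}\label{thm:padding}
There is an $(\epsilon,\delta)$-DP padding scheme that runs the parser at most twice and always adds $O(b\,kM^{2/3})$ bits.

Conversely, suppose that $M\ge c_0\log^3(4kM)$, where $c_0$ is a sufficiently large absolute constant. Then every $(\epsilon,\delta)$-DP padding scheme has a binary input on which it adds $\Omega(b\,kM^{2/3})$ bits with probability at least $1/2$.
\end{theorem}
\begin{proof}
\emph{The scheme.} If $M=W$, let $f=z$. Otherwise let $f=z_L$ with $L=\lceil M^{1/3}\rceil$. By Theorem~\ref{thm:upper} or Lemma~\ref{lem:cap}, respectively, one substitution changes $f$ by at most an explicit $\theta=O(M^{2/3})$. Also $0\le f(w)-z(w)\le2kM^{2/3}$, because $n<2kM$ in the second case.

Sample $Z$ with density proportional to $e^{-\epsilon|x|/\theta}$ on $[-\theta\kappa,\theta\kappa]$. This is the truncated Laplace mechanism of \cite{GDGK20}, and $f(w)+Z$ is $(\epsilon,\delta)$-DP for the following reason. For neighbors $w,w'$, the two densities are within a factor $e^\epsilon$ of each other on their common support. The mass of either one outside the common support is at most
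\[ \Pr[Z\ge\theta(\kappa-1)]=\frac{e^\epsilon-1}{2(e^{\epsilon\kappa}-1)}=\delta . \]
Output $\LZ(w)\circ0\circ1^{p}$, where $p=b\bigl(f(w)-z(w)+\lceil Z+\theta\kappa\rceil\bigr)\ge0$. The padding is removed by deleting everything from the last $0$ onward. The output has length $b\lceil f(w)+Z+\theta\kappa\rceil+1$. This is a function of $f(w)+Z$, so it is $(\epsilon,\delta)$-DP. Since $\kappa<2k$, we have $p+1=O(b\,kM^{2/3})$.

\emph{The lower bound.} Take $g=1$. The hypothesis gives $\Lambda\ge80\lambda$. By Theorem~\ref{thm:lower} and \eqref{eq:S}, there are binary strings $w,w'$ that differ in at most $k$ positions and satisfy
\[ z(w')-z(w)\ge\tfrac12kS(\Lambda)=\Omega(kM^{2/3}). \]
On input $w'$, a padding scheme never outputs fewer than $b\,z(w')$ bits. Applying the definition of DP along a path of at most $k$ substitutions from $w$ to $w'$, we get
\[ \Pr\bigl[\,|\mathcal A(w)|<b\,z(w')\,\bigr]\le\delta\sum_{i=0}^{k-1}e^{i\epsilon}\le\delta\,\frac{e^{\epsilon\kappa}-1}{e^\epsilon-1}=\frac12 . \]
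So with probability at least $1/2$, the scheme adds at least $b(z(w')-z(w))$ bits to $\LZ(w)$. \qed
\end{proof}

Under the hypothesis of Theorem~\ref{thm:padding}, the least possible worst-case expected padding is therefore
\[ \Theta\bigl(b\cdot\min\{\kappa W^{2/3},\;\kappa^{1/3}n^{2/3}\}\bigr). \]
Padding of order $\kappa\cdot\GS_\LZ$ is thus optimal up to a constant factor when $W=O(n/\kappa)$. For larger windows the capped proxy saves a factor of order $(\kappa W/n)^{2/3}$.

\appendix
\section{Sensitivity of LZ77: Deferred Proofs}\label{app}

\noindent\textbf{Reminder of Lemma~\ref{lem:distinct}.}
\emph{If $h\ge1$ pairwise disjoint new intervals lie inside an interval of length at most $W$, then their total length is at least $h\log_\sigma h-4h$.}

\begin{proof}
The intervals spell distinct strings, since otherwise one of them would be a source of a later one. Fewer than $2\sigma^\ell$ nonempty strings have length at most $\ell$. So at least $h-2\sigma^\ell$ of the intervals are longer than $\ell$. With $t=\lfloor\log_\sigma h\rfloor$, the total length is at least
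\[ \sum_{\ell=0}^{t}(h-2\sigma^\ell)\ge(t+1)h-4\sigma^t\ge h\log_\sigma h-4h . \]
\qed
\end{proof}

\noindent\textbf{Reminder of Claim~\ref{claim:length}.}
\emph{For every $r\in[k]$ we have $|H_r\circ Y_r|\le M$.}

\begin{proof}
The probes have total length at most $T(L)$. Each of the $m+1$ slots and each of the $m+1$ connectors has length at most $6\lambda+2$. Since $L\ge2\lambda\ge4$, we have $m+1\le S(L)$ and $2L+g\le S(L)$. Therefore
\begin{align*}
|H_r\circ Y_r|&\le T(L)+2L+g+2(m+1)(6\lambda+2)\\
&\le T(L)+(12\lambda+5)S(L)\le T(L)+15\lambda S(L).
\end{align*}
The difference $T(\Lambda)-T(L)$ is a sum of $15\lambda$ terms, each at least $L(L+g-1)\ge S(L)$. Hence $|H_r\circ Y_r|\le T(\Lambda)\le M$. \qed
\end{proof}

\noindent\textbf{Proof of Corollary~\ref{cor:many}.}
As $L\to\infty$, uniformly in $g\ge1$,
\[ S(L)\sim\tfrac12L^2+gL,\qquad T(L)\sim\tfrac13L^3+\tfrac12gL^2 . \]
In items 1 and 2 we have $g=o(M^{1/3})$. So $\Lambda\sim(3M)^{1/3}$ and $S(\Lambda)\sim\frac12(3M)^{2/3}$, where $M\sim n/k$ in item 1 and $M=W$ in item 2. In item 3 we have $\Lambda\le(3W)^{1/3}=o(g)$. So $\Lambda\sim\sqrt{2W/g}$ and $S(\Lambda)\sim\sqrt{2gW}$. In all three items the hypotheses give $\Lambda/\lambda\to\infty$, and \eqref{eq:both} applies.

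Now fix the alphabet. For $g\le M$ we have $\Lambda\ge1$ and $M=\Theta(\Lambda^2(\Lambda+g))$. Hence
\[ \Lambda=\Theta\bigl(\min\{M^{1/3},\sqrt{M/g}\}\bigr),\qquad S(\Lambda)=\Theta\bigl(M^{2/3}+\sqrt{gM}\bigr). \]
By \eqref{eq:both}, the first entry of each minimum is an upper bound up to a constant factor.

For the second entries we use Lemma~\ref{lem:distinct}. It shows that an interval of length at most $W$ contains $O(W/\log W)$ disjoint new intervals. When $W=n$, this gives $z(w')=O(n/\log n)$. When $k=1$ and $g\le W$, every inner block meets $J_1\cup N_1$, and all but three of them lie inside $J_1$ or inside $N_1$. So there are $O(W/\log W)$ inner blocks.

For the lower bounds, note that $\Delta_{k,g}$ is nondecreasing in $k$ and in $g$. Let $\gamma>0$ be a small constant. In the first bound replace $k$ by $\min\{k,\lfloor\gamma n/\log^3n\rfloor\}$, and in the second replace $g$ by $\min\{g,\lfloor\gamma W/\log^2W\rfloor\}$. Then $\Lambda\ge80\lambda$ for large $W$. By \eqref{eq:both} we obtain the lower bound $kS(\Lambda)/2$, which has the order of the stated minimum in each case. \qed

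\end{document}
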